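\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{One-Sided Cut Properties and the\\ Kohayakawa--Nagle--R\"odl--Schacht Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $0<p<1$ and suppose that a large graph $G$ of density $p$ has no cut with noticeably more edges than the same cut has in a random graph. Must $G$ contain at least as many copies of a given graph $H$ as the random graph does? We show that the answer is positive for almost every $H$, and that equality forces $G$ to be quasi-random. It suffices that $H$ be large and dense, with no large negative eigenvalue. Thus, at every fixed density, almost all graphs satisfy the regular form of the Kohayakawa--Nagle--R\"odl--Schacht conjecture, which was previously known only for highly structured families.

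The original form of the conjecture assumes only that every large vertex set has density at least $p$. Under this assumption we prove that \emph{every} graph $H$ has density at least $p^{e(H)}C_p^{-v(H)}$, so the conjectured exponent is asymptotically correct for all graphs of large average degree. The proofs combine a density increment and a variational argument with an analysis of a random embedding of $H$.
\end{abstract}

\section{Introduction}\label{intro}

A central theme of the theory of quasi-random graphs, which goes back to Thomason \cite{T} and to Chung, Graham and Wilson \cite{CGW}, is that the distribution of the edges of a graph controls the number of copies of every small subgraph. This paper asks how much of this control remains when the edge distribution is bounded from one side only.

We begin with some notation. Let $G$ be a graph on $N$ vertices. We write $e(U)$ for the number of edges inside a set $U$, and $e(U,U')$ for the number of edges between two disjoint sets. A graph $H$ has $v(H)$ vertices and $e(H)$ edges, and $t(H,G)$ is the probability that a random map $V(H)\to V(G)$ is a homomorphism.

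\begin{theo}[Chung--Graham--Wilson \cite{CGW}]\label{theoCGW}
For fixed $0<p<1$, the following are equivalent.
\begin{itemize}
\item $e(U)=\frac12p|U|^2\pm o(N^2)$ for all $U\subseteq V(G)$.
\item $t(H,G)=p^{e(H)}\pm o(1)$ for every fixed $H$.
\item $G$ has density $p\pm o(1)$, its largest eigenvalue is $pN\pm o(N)$, and all its other eigenvalues are $o(N)$ in absolute value.
\end{itemize}
\end{theo}

Statements of this kind refer to sequences of graphs $G$ with $N\to\infty$, while $p$ and $H$ stay fixed. Graphs with the above properties are called \emph{$p$-quasi-random}, and so is any property equivalent to them.

Chung and Graham \cite{CG} determined when having the right number of edges in all cuts of a given size is a quasi-random property. Shapira and Yuster \cite{SY} extended their theorem to hypergraphs. They also asked about counting cliques, rather than edges, across balanced cuts. This was answered by Huang and Lee \cite{HL}, and the version for general graphs, conjectured by Janson and S\'os \cite{JS}, was recently proved by Wang, Wang and Yue \cite{WWY}. All of these results assume two-sided estimates. We consider the following one-sided properties.

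\begin{definition}[${\cal L}_p$ and ${\cal C}_p$]
A graph $G$ satisfies ${\cal L}_p$, or is \emph{locally dense}, if every $U\subseteq V(G)$ has $e(U)\geq\frac12p|U|^2-o(N^2)$. It satisfies the \emph{one-sided cut property} ${\cal C}_p$ if $e(G)=\frac12pN^2\pm o(N^2)$ and every $U\subseteq V(G)$ has
$$
e(U,V(G)\setminus U)\leq p|U|(N-|U|)+o(N^2)\;.
$$
\end{definition}

Property ${\cal C}_p$ is the same as ${\cal L}_p$ together with the requirement that almost all degrees be $pN\pm o(N)$. Neither property is quasi-random. For example, two disjoint cliques of equal size satisfy ${\cal C}_{1/2}$.

Kohayakawa, Nagle, R\"odl and Schacht \cite{KNRS} asked in 2010 whether ${\cal L}_p$ nevertheless implies
\begin{equation}\label{knrs}
t(H,G)\geq p^{e(H)}-o(1)
\end{equation}
for every $H$. This is now called the KNRS conjecture. Brada\v{c}, Sudakov and Wigderson \cite{BSW} proposed its \emph{regular form}, in which ${\cal C}_p$ is assumed. They also conjectured that equality in (\ref{knrs}) forces quasi-randomness whenever $H$ contains a cycle.

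The KNRS conjecture has been verified for complete multipartite graphs \cite{KNRS}, odd cycles \cite{Re}, theta graphs \cite{Li}, and various graphs built from simpler ones by gluing operations and joins \cite{BSW,HLee,JLee,Li}. The regular form is known for a few more families, such as uniform subdivisions of cliques \cite{BSW}. These proofs rely on symmetries or decompositions of $H$, which a typical graph does not have.

The conjecture is closely tied to that of Sidorenko \cite{CKLL}, to which a counterexample was recently announced \cite{OAI}. An exact inequality for all $H$ therefore cannot be taken for granted, and two questions arise. How far from the truth can (\ref{knrs}) be for an arbitrary $H$? Does it hold for a typical $H$? We treat the first question in Subsection \ref{subapprox} and the second in Subsection \ref{subexact}.

\subsection{An approximate count for every graph}\label{subapprox}

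For bipartite $H$, a theorem of Conlon, Fox and Sudakov \cite{CFS} gives $t(H,G)\geq p^{e(H)+v(H)}$ in every graph of density $p$. The loss depends only on the number of vertices of $H$. For general $H$ and locally dense $G$, comparison with a clique gives the exponent ${v(H)\choose2}$, and embedding arguments in the style of \cite{GRR} lose at least a constant factor in the exponent. See \cite{Zh} for a different relaxation. Our first result is an analogue of the bound of \cite{CFS} for all graphs.

\begin{theo}\label{theoapprox}
There is an absolute constant $K$ such that for every $0<p<1$ and every graph $H$, if $G$ satisfies ${\cal L}_p$ then
$$
t(H,G)\geq p^{e(H)}\exp\left(-Kv(H)/p^3\right)-o(1)\;.
$$
\end{theo}

In particular, if $H$ has average degree $d$ then the bound is $p^{(1+O_p(1/d))e(H)}$. No assumption is made on the maximum degree or the chromatic number of $H$.

\subsection{The exact count for almost every graph}\label{subexact}

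Our main result removes the error term altogether, for the regular form of the conjecture and under a weak spectral condition on $H$.

\begin{theo}\label{theomain}
For all $0<p,q<1$ there are $\theta>0$ and $n_0$ with the following property. Let $H$ have $n\geq n_0$ vertices and at least $qn^2$ edges, and suppose that all eigenvalues of its adjacency matrix are at least $-\theta n$. If $G$ satisfies ${\cal C}_p$ then
$$
\frac{t(H,G)}{p^{e(H)}}\;\geq\;\frac{t(K_3,G)}{p^3}-o(1)\;\geq\;1-o(1)\;.
$$
If in addition $t(H,G)\leq p^{e(H)}+o(1)$, then $G$ is $p$-quasi-random.
\end{theo}

By Theorem \ref{theoCGW}, this applies to all large members of any quasi-random sequence of graphs $H$. Since $G(n,1/2)$ is quasi-random with high probability, we get the following.

\begin{coro}
Fix $0<p<1$. As $n\to\infty$, the following hold for a proportion tending to $1$ of the graphs $H$ on $n$ vertices. Property ${\cal C}_p$ implies (\ref{knrs}), and ${\cal C}_p$ together with $t(H,G)\leq p^{e(H)}+o(1)$ is a quasi-random property.
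\end{coro}

We point out two limitations. The density $p$ is fixed before $H$ is chosen. Also, we prove the exact inequality only under ${\cal C}_p$, and not under the weaker assumption ${\cal L}_p$.

\subsection{Organization}

In Section \ref{secmatrix} we restate both theorems in terms of copositive and positive semidefinite matrices, following \cite{BSW}. Theorem \ref{theoapprox} is proved in Section \ref{secapprox}. Its main step finds a distribution on the host under which very negative matrix entries are exponentially rare.

Theorem \ref{theomain} is proved in the next two sections. Theorem \ref{theoapprox} disposes of all hosts which have a sizeable part of higher local density. In the remaining hosts we embed $H$ at random, one vertex at a time, and follow the distribution of the possible images of each vertex. This is done in Section \ref{secprocess}. The way we track means and second moments is in the spirit of Eldan's stochastic localization \cite{El}. In Section \ref{secexact} we show that the means drift in a common direction, and that the resulting gain exceeds all losses. Section \ref{secopen} contains an open problem.

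\section{From Graphs to Matrices}\label{secmatrix}

A \emph{weighted graph} consists of a finite set $\Omega$, a probability distribution $\mu$ with full support on $\Omega$, and a symmetric matrix $W:\Omega^2\to[0,1]$, diagonal included. We put $t(H,W)=\E\prod_{uv\in E(H)}W(x_u,x_v)$, where the $x_v$ are independent samples from $\mu$.

For a matrix $f$ and vectors $z,z'\in\mathbb{R}^\Omega$ we write $f(z,z')=z^Tfz'$. A point of $\Omega$ stands for the corresponding unit mass. The matrix $f$ is \emph{copositive} if $f(z,z)\geq0$ whenever $z\geq0$. The \emph{local density} of a nonempty set $U\subseteq\Omega$ is
$$
p(U)=\min\{W(\alpha,\alpha):\ \alpha\mbox{ is a probability distribution on }U\}\;.
$$
Note that $p(U)$ does not decrease when $U$ shrinks. We regard $U$ as a weighted graph by conditioning $\mu$ on it. From now on $M=1/p$, and logarithms are natural.

\begin{prop}\label{propapprox}
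There is $B=B(p)=O(p^{-3})$ such that if $p(\Omega)\geq p$, then every $H$ satisfies $t(H,W)\geq p(\Omega)^{e(H)}\exp(-2Bv(H))$.
\end{prop}

\begin{prop}\label{propexact}
For all $0<p,q<1$ there are $\theta>0$ and $n_0$ such that the following holds for every $H$ as in Theorem \ref{theomain}. If $p(\Omega)\geq p$ and $W(x,\mu)=p$ for all $x\in\Omega$, then $t(H,W)/p^{e(H)}\geq t(K_3,W)/p^3$.
\end{prop}

\paragraph{Proof of Theorems \ref{theoapprox} and \ref{theomain}:}
We use standard facts on graph limits \cite{Lo}. Passing to a subsequence, we may assume that the graphs $G$ converge to a graphon $W$. Property ${\cal L}_p$ gives $\int_{U\times U}W\geq p|U|^2$ for all measurable $U$.

Property ${\cal C}_p$ gives $\int W=p$ and $\int_{U\times U^c}W\leq p|U|(1-|U|)$. Applying the latter to the parts of a partition of $U$ into $k$ equal pieces gives $\int_{U\times[0,1]}W\leq p|U|+1/k$. So almost all degrees of $W$ are at most $p$, and hence equal to $p$. It follows that again $\int_{U\times U}W\geq p|U|^2$.

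By the graphon form of a lemma of Reiher \cite{Re}, proved in \cite{BSW}, the last inequality implies $\iint g(x)W(x,y)g(y)\geq p(\int g)^2$ for every bounded $g\geq0$. Therefore averaging $W$ over a partition of $[0,1]$ into $2^k$ equal intervals produces a weighted graph with $p(\Omega)\geq p$. Under ${\cal C}_p$, all its degrees equal $p$. These averages converge to $W$ in $L^1$. So the propositions give Theorem \ref{theoapprox} and the first inequality of Theorem \ref{theomain}.

Under ${\cal C}_p$ the kernel $W/p-1$ annihilates the constants. Every bounded function becomes nonnegative after adding a constant, so this kernel is positive semidefinite. If its eigenvalues are $\lambda_i\geq0$, then $t(K_3,W)/p^3=1+\sum_i\lambda_i^3$. This is at least $1$, with equality only if $W=p$ almost everywhere. The remaining assertions of Theorem \ref{theomain} follow. $\qed$

\bigskip

We will use the relative entropy $\KL(\nu\|\mu)=\E_\nu\log(\nu/\mu)$, its chain rule, and two consequences of Jensen's inequality:
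\begin{equation}\label{gibbs}
\E_\nu\phi\leq\KL(\nu\|\mu)+\log\E_\mu e^\phi\;,\qquad\qquad \KL(\nu\|\mu)\leq\log\E_\mu(\nu/\mu)^2\;.
\end{equation}

\section{Locally Dense Graphs Have Almost the Random Count}\label{secapprox}

In this section we prove Proposition \ref{propapprox}. Call a weighted graph \emph{$d$-maximal} if $p(U)^d\mu(U)\leq p(\Omega)^d$ for every nonempty $U\subseteq\Omega$. In the next two lemmas $W$ is $d$-maximal, $p(\Omega)\geq p$, and
$$
f=W/p(\Omega)-1\;,\qquad\qquad a=\frac{d}{2M}\;.
$$
Thus $f$ is copositive and $-1\leq f\leq M-1$.

\begin{lemma}\label{tail}
Every $z\geq0$ satisfies $\E_{y\sim\mu}e^{-f(z,y)}\leq2\exp\left(\frac{f(z,z)}{4a}\right)$.
\end{lemma}

\paragraph{Proof:} Put $Q=f(z,z)$. For $\alpha\geq0$, the form $f$ is nonnegative on all nonnegative combinations of $z$ and $\alpha$, so
\begin{equation}\label{cs}
f(z,\alpha)\geq-\sqrt{Q\,f(\alpha,\alpha)}\;.
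\end{equation}
If $Q=0$ then $f(z,y)\geq0$ for all $y$ and we are done, so assume $Q>0$.

Let $s>0$ and suppose that $U=\{y:f(z,y)\leq-s\}$ is nonempty. By (\ref{cs}), every distribution $\alpha$ on $U$ has $f(\alpha,\alpha)\geq s^2/Q$. Hence $p(U)\geq(1+s^2/Q)p(\Omega)$, and in particular $1+s^2/Q\leq M$. Maximality and the inequality $\log(1+r)\geq r/(1+r)$ give
$$
\mu(U)\leq(1+s^2/Q)^{-d}\leq\exp\left(-\frac{ds^2}{MQ}\right)=\exp\left(-\frac{2as^2}{Q}\right)\;.
$$
Integrating this tail bound shows that $X=\max\{0,-f(z,y)\}$ satisfies $\E\exp(aX^2/Q)\leq2$. The lemma follows since $X\leq aX^2/Q+Q/(4a)$. $\qed$

\bigskip

Lemma \ref{tail} says that the negative entries of $f$ are typically of size $O_p(d^{-1/2})$. We can only afford to lose $O_p(1/d)$ for each edge of $H$, so we need to remove the factor $2$. The next lemma does so by changing the distribution. For positive semidefinite $f$, the function $J$ in its proof is the familiar mean-field functional of statistical mechanics. The point is that copositivity is enough.

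\begin{lemma}\label{tilt}
There is a function $\psi:\Omega\to\mathbb{R}$ with $Z:=\E_\mu e^{a\psi}\geq1$ and $\E_\mu e^{2a\psi}\leq32$, such that the distribution $\nu=e^{a\psi}\mu/Z$ satisfies, for all $x\in\Omega$ and $s\geq0$,
\begin{equation}\label{mgf}
\E_{y\sim\nu}e^{-sf(x,y)}\leq\exp\left(-s\psi(x)+\frac{Ms^2+2}{2a}\right)\;.
\end{equation}
\end{lemma}

\paragraph{Proof:} For $z\geq0$ define
$$
J(z)=\log\E_{y\sim\mu}e^{-f(z,y)}-\frac{f(z,z)}{2a}\;.
$$
Then $J(0)=0$, and Lemma \ref{tail} gives $J(z)\leq\log2-f(z,z)/(4a)$. Choose $z$ with $J(z)\geq0$ and $J(z)\geq\sup J-1/a$, and put $\psi(x)=-f(z,x)/a$.

From $J(z)\geq0$ we get $Z\geq1$ and $f(z,z)\leq4a\log2$. Lemma \ref{tail}, applied to $2z$, then gives $\E_\mu e^{2a\psi}\leq32$. Let $z'$ be obtained from $z$ by adding mass $s$ at $x$. Then
$$
\frac1a\geq J(z')-J(z)=\log\E_{y\sim\nu}e^{-sf(x,y)}+s\psi(x)-\frac{s^2f(x,x)}{2a}\;,
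$$
and (\ref{mgf}) follows from $f(x,x)\leq M$. $\qed$

\paragraph{Proof of Proposition \ref{propapprox}:}
Choose $d_0=O(M^2\log(2M))$ so that for all $d\geq d_0$ the number $a=d/(2M)$ satisfies
\begin{equation}\label{d0}
a\geq6M\qquad\mbox{and}\qquad1-(8d+1)e^{-a/(32M)}\geq e^{-1/a}\;.
\end{equation}
Put $B=d_0\log M+12M^2+9$. We use induction on $n=v(H)$, the case $n=0$ being trivial.

Let $d=\max\{e(H)/n,d_0\}$, and let $U\neq\emptyset$ maximize $p(U)^d\mu(U)$. Write $p_1=p(U)$ and let $\mu_1$ be $\mu$ conditioned on $U$. Since $0\leq dn-e(H)\leq d_0n$ and $p\leq p(\Omega)/p_1\leq1$, we have
\begin{equation}\label{increment}
p_1^{e(H)}\mu(U)^n\geq p(\Omega)^{e(H)}\left(\frac{p(\Omega)}{p_1}\right)^{dn-e(H)}\geq p(\Omega)^{e(H)}p^{d_0n}\;.
\end{equation}
The weighted graph $U$ is $d$-maximal. Apply Lemma \ref{tilt} to it, with $f=W/p_1-1$, and let $U'=\{x\in U:\psi(x)\geq-1/a\}$. By the Cauchy--Schwarz inequality, $1\leq Z\leq e^{-1}+\sqrt{32\mu_1(U')}$, so $\mu_1(U')\geq1/100$.

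Let $V'$ be the set of vertices of $H$ of degree greater than $4d$. Then $|V'|\leq n/2$. Let $E_1$ be the set of edges of $H$ not contained in $V'$. We claim that for \emph{every} choice of points $x_u\in U'$, $u\in V'$,
\begin{equation}\label{extend}
\E\prod_{uv\in E_1}(1+f(x_u,x_v))\geq\exp\left(-(12M^2+4)n\right)\;,
\end{equation}
where the $x_v$ with $v\notin V'$ are independent samples from $\mu_1$.

To prove this we place the vertices $v\notin V'$ one at a time, according to a different distribution. Say that $y\in U$ is \emph{allowed} for $v$ if $\psi(y)\geq-1/4$ and $f(x_u,y)\geq-1/2$ for every neighbor $u$ of $v$ that is already placed, including those in $V'$. We draw $x_v$ from $\nu$ conditioned on being allowed.

All placed points $x$ have $\psi(x)\geq-1/4$. For such $x$, Markov's inequality and (\ref{mgf}) with $s=a/(4M)$ give
$$
\nu\{y:f(x,y)<-1/2\}\leq2e^{-a/(32M)}\;.
$$
Also $\nu\{\psi<-1/4\}\leq e^{-a/4}$. As $v$ has at most $4d$ neighbors, (\ref{d0}) shows that the conditional distribution of $x_v$ is pointwise at most $e^{1/a}\nu$. By (\ref{gibbs}), its entropy relative to $\mu_1$ is at most $2/a+\log32\leq4$. By the chain rule, the relative entropy of the whole placement is at most $4n$.

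Consider $uv\in E_1$, with $u$ placed before $v$. We have $\E e^{-2\psi(x_u)}\leq e^{2/a}$. For $u\in V'$ this holds by the definition of $U'$. For other $u$ it follows from $\E_\nu e^{-2\psi}\leq(\E_\nu e^{-a\psi})^{2/a}=Z^{-2/a}\leq1$. So (\ref{mgf}) with $s=2$ gives
$$
\E e^{-2f(x_u,x_v)}\leq e^{1/a}\,e^{(2M+1)/a}\,e^{2/a}\leq e^{6M/a}\leq1+12M/a\;.
$$
For $r\geq-1/2$ we have $\log(1+r)\geq\frac12(1-e^{-2r})$, since the difference of the two sides vanishes at $0$ and its derivative has the sign of $r$. Therefore
$$
\E\log(1+f(x_u,x_v))\geq-6M/a=-12M^2/d\;.
$$
As $|E_1|\leq dn$, the first inequality in (\ref{gibbs}) now gives (\ref{extend}).

Finally, apply the induction hypothesis to $H[V']$ and the weighted graph $U'$, whose local density is at least $p_1$. Together with (\ref{extend}) this yields
$$
t(H,W)\geq\mu(U)^n\,100^{-n}\,p_1^{e(H)}\exp\left(-Bn-(12M^2+4)n\right)\;.
$$
By (\ref{increment}) and the choice of $B$, this is at least $p(\Omega)^{e(H)}e^{-2Bn}$. $\qed$

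\section{A Random Embedding Process}\label{secprocess}

In this section and the next, $W$ is as in Proposition \ref{propexact}. The graph $H$ has a vertex set $V$ of size $n$ and at least $qn^2$ edges, and $n$ is large in terms of $p$ and $q$. The letter $C$ denotes constants which depend only on $p$ and $q$ and may change from line to line. The eigenvalues of $H$ play no role in this section.

The matrix $f=W/p-1$ is copositive and $f\mu=0$. Every vector becomes nonnegative after adding a multiple of $\mu$, so $f$ is positive semidefinite. We may therefore represent each point of $\Omega$ by a vector in a Euclidean space, denoted by the same letter, so that
$$
W(x,y)/p=1+\ip xy\;,\qquad|x|^2\leq M-1\;,\qquad\E_\mu x=0\;.
$$
We write $\|\cdot\|$ for the operator norm, and set
$$
\Sigma=\E_\mu xx^T\;,\qquad\lambda=\|\Sigma\|\;,\qquad\tau=\tr\,\Sigma^3\geq\lambda^3\;,\qquad T=t(H,W)/p^{e(H)}\;.
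$$
Then $t(K_3,W)/p^3=1+\tau\leq M^3$, and our goal is to prove $T\geq1+\tau$. This is clear if $\tau=0$ or $T\geq e^n$, so we assume that $\tau>0$ and $T<e^n$.

\begin{lemma}\label{subg}
Let $\gamma=q/(2M)$. Every unit vector $\zeta$ satisfies $\E_\mu\exp(\gamma n\ip\zeta y^2)\leq C$. Consequently, every distribution $\nu$ on $\Omega$ satisfies
\begin{equation}\label{transport}
|\E_\nu y|^2\leq\|\E_\nu yy^T\|\leq\frac Cn\left(1+\KL(\nu\|\mu)\right)\;.
\end{equation}
In particular $\lambda\leq C/n$.
\end{lemma}

\paragraph{Proof:} Let $s>0$ and suppose that $U=\{y:\ip\zeta y\geq s\}$ is nonempty. Then $1+s^2\leq M$. Every distribution on $U$ has a mean of length at least $s$, so $p(U)\geq p(1+s^2)$. Proposition \ref{propapprox}, applied to $U$, gives
$$
e^n>T\geq\mu(U)^n(1+s^2)^{qn^2}e^{-2Bn}\;.
$$
Hence $\mu(U)\leq e^{2B+1}\exp(-2\gamma ns^2)$. The same holds for $-\zeta$, and integrating gives the first assertion. For the second, use (\ref{gibbs}) with $\phi(y)=\gamma n\ip\zeta y^2$. $\qed$

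\bigskip

We now define the process. Fix an ordering $u_1,\ldots,u_n$ of $V$. All estimates in this section hold uniformly over the ordering. At time $t$ the vertices $u_1,\ldots,u_t$ have been placed at points $x_u\in\Omega$. For every $v\in V$, placed or not, define
$$
w_v(y)=\prod_u(1+\ip{x_u}y)\;,\qquad Z_v=\E_\mu w_v\;,\qquad\nu_v=w_v\mu/Z_v\;,
$$
where $u$ runs over the placed neighbors of $v$. We will see below that $Z_v>0$. Put
$$
m_v=\E_{\nu_v}y\;,\qquad\qquad S_v=\E_{\nu_v}yy^T\;.
$$
In the next step we take $u=u_{t+1}$ and draw $x=x_u$ from $\nu_u$. For each neighbor $v$ of $u$, this multiplies $Z_v$ by $1+\ip x{m_v}$ and replaces $m_v$ by
\begin{equation}\label{update}
\frac{m_v+S_vx}{1+\ip x{m_v}}\;.
\end{equation}

We also keep two vectors $g_v$ and $b_v$, initially zero. In the step above we add $x-m_u$ to $g_v$ and $m_u$ to $b_v$, for each neighbor $v$ of $u$. So $g_v$ is a martingale with increments of length at most $2\sqrt M$. The vector $h_v=g_v+b_v$ is the sum of the images of the placed neighbors of $v$, and
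\begin{equation}\label{wbound}
0\leq w_v(y)\leq e^{\ip{h_v}y}\;.
\end{equation}

If after some step $|g_v|^2>5Mn$ for some $v$, the process \emph{halts}: nothing more is placed, and all quantities keep their values at later times. Thus $|g_v|\leq3\sqrt{Mn}$ always.

\begin{lemma}\label{apriori}
At all times and for all $v$,
$$
|h_v|\leq C\sqrt n\;,\qquad Z_v\geq1/C\;,\qquad|m_v|^2\leq\|S_v\|\leq C\min\{1/n,\sqrt\lambda\}\;.
$$
In particular, $|\ip x{m_v}|\leq1/2$ for all $x\in\Omega$.
\end{lemma}

\paragraph{Proof:} Put $\ell=1+|h_v|/\sqrt n$. Fix the placed points and let $y\sim\mu$. By Lemma \ref{subg}, the probability that $\ip{x_u}y<-1/2$ for some placed $u$ is at most $Cne^{-\gamma n/(4M)}\leq1/6$. Also $\E\sum_u\ip{x_u}y^2\leq nM\lambda\leq C$ and $\E\ip{h_v}y^2\leq C\ell^2$. Since $\log(1+r)\geq r-r^2$ for $r\geq-1/2$, Markov's inequality shows that $\log w_v(y)\geq-C\ell$ with probability at least $1/2$. Hence $\log Z_v\geq-C\ell$.

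Let $L=1+\KL(\nu_v\|\mu)$. By (\ref{wbound}) and (\ref{transport}),
$$
L\leq1+\ip{h_v}{m_v}-\log Z_v\leq C\ell\sqrt L\;.
$$
So $L\leq C\ell^2$, and therefore $|m_v|^2\leq\|S_v\|\leq C\ell^2/n$. If $\ell_t$ is the largest value of $\ell$ over all $v$ at time $t$, the definition of $b_v$ now gives
$$
\ell_t\leq1+3\sqrt M+\frac Cn\sum_{s<t}\ell_s\;.
$$
By the discrete Gronwall inequality, $\ell_t\leq C$.

It remains to show that $\|S_v\|\leq C\sqrt\lambda$. By (\ref{wbound}), Lemma \ref{subg} and the bounds just proved, $\E_\mu(\nu_v/\mu)^2\leq C$. So for a unit vector $\zeta$, the Cauchy--Schwarz inequality gives $\E_{\nu_v}\ip\zeta y^2\leq C(\E_\mu\ip\zeta y^4)^{1/2}\leq C\sqrt{M\lambda}$. $\qed$

\bigskip

The quantity $\tau$ can be arbitrarily small compared with any function of $n$. Every error term must therefore be proportional to $\tau$. We start with the probability of halting.

\begin{lemma}\label{halt}
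The process halts with probability at most $n^{-10}\tau$.
\end{lemma}

\paragraph{Proof:} We use Freedman's inequality \cite{Fr} in the following form. Suppose that a martingale starts at $0$, that its increments are at most $\beta$ in absolute value, and that its conditional variances sum to at most $\rho$. Then it reaches a level $r>0$ with probability at most $(e\rho/(r\beta))^{r/\beta}$.

An increment $\xi$ of $g_v$ changes $|g_v|^2$ by $2\ip{g_v}\xi+|\xi|^2$. The terms $|\xi|^2$ sum to at most $4Mn$. So $v$ can halt the process only if the martingale $\sum2\ip{g_v}\xi$ reaches $Mn$. Its increments are at most $12M\sqrt n$ in absolute value. Lemma \ref{apriori} implies $\|S_u\|\leq Cn^{-3/4}\lambda^{1/8}$, so its conditional variances sum to at most $Cn^{5/4}\lambda^{1/8}$. As $\lambda\leq1$ and $n$ is large, the probability of halting is at most
$$
n\left(Cn^{-1/4}\lambda^{1/8}\right)^{\sqrt n/12}\leq n^{-10}\lambda^3\leq n^{-10}\tau\;,
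$$
as claimed. $\qed$

\bigskip

For a symmetric matrix $X$, let $\|X\|_3=(\tr\,|X|^3)^{1/3}$ be its Schatten $3$-norm. Thus $\|\Sigma\|_3^3=\tau$, and H\"older's inequality reads $|\tr(XX'X'')|\leq\|X\|_3\|X'\|_3\|X''\|_3$. Define a probability distribution on $\Omega$ by
$$
\pi(y)=\mu(y)\ip y{\Sigma^2y}/\tau\;.
$$
The next lemma is an elementary instance of the factorization phenomenon studied in \cite{Pi}.

\begin{lemma}\label{schatten}
Every $\phi:\Omega\to\mathbb{R}$ satisfies $\|\E_\mu[\phi(y)yy^T]\|_3\leq8\tau^{1/3}(\E_\pi\phi^4)^{1/4}$.
\end{lemma}

\paragraph{Proof:} For $F\subseteq\Omega$ let $X=\E_\mu[1_F(y)yy^T]$. Both $X$ and $\Sigma-X$ are positive semidefinite. Hence, using the Cauchy--Schwarz inequality,
$$
\tr\,X^3\leq\tr(X^2\Sigma)\leq(\tr\,X^3)^{1/2}(\tr(X\Sigma^2))^{1/2}\;.
$$
So $\|X\|_3^3\leq\tr(X\Sigma^2)=\tau\pi(F)$. For $\phi\geq0$, write $\phi=\int_0^\infty1_{\{\phi>s\}}\,ds$ and put $r=(\E_\pi\phi^4)^{1/4}$. The norm in question is then at most
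$$
\tau^{1/3}\int_0^\infty\min\{1,(r/s)^{4/3}\}\,ds=4\tau^{1/3}r\;.
$$
A general $\phi$ is the difference of its positive and negative parts. $\qed$

\begin{lemma}\label{cov}
Let $0<\epsilon\leq1$. At any time $t\leq\epsilon n$ and for any $v$,
$$
\E\|S_v-\Sigma\|_3^3\leq C\epsilon^{3/16}\tau+C\epsilon^{-1/2}n^{-3}\,\E|b_v|^2\;.
$$
\end{lemma}

\paragraph{Proof:} Put $\delta=\epsilon^{1/4}$. Let $F=\{y:|\ip{b_v}y|>\delta\}$ and $\phi=(w_v/Z_v-1)1_{\Omega\setminus F}$. Then
$$
S_v-\Sigma=\E_{\nu_v}[1_F\,yy^T]-\E_\mu[1_F\,yy^T]+\E_\mu[\phi\,yy^T]\;.
$$
The first two matrices are positive semidefinite and have operator norm at most $C/n$. By Markov's inequality, $F$ has measure at most $C|b_v|^2/(n\delta^2)$ under both $\nu_v$ and $\mu$, so their traces obey the same bound. The cubes of their Schatten norms are therefore at most $C|b_v|^2/(n^3\delta^2)$.

For the third matrix, by Lemma \ref{schatten} and Jensen's inequality it is enough to show that
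\begin{equation}\label{phi}
\E\,\phi(y)^4\leq C\epsilon^{1/4}\qquad\mbox{for each fixed }y\in\Omega\;.
\end{equation}
The martingale $\ip{g_v}y$ has increments bounded by $2M$, with conditional variances at most $C/n$. Hence $\E e^{8\ip{g_v}y}\leq(1+C/n)^n\leq C$. By (\ref{wbound}) and Lemma \ref{apriori} we have $|\phi(y)|\leq1+Ce^{\ip{g_v}y}$, so $\E\phi(y)^8\leq C$.

In each step, the conditional expectations of $\ip xy^2$ and of $|\ip x{m_v}|$ are at most $C/n$, by Lemma \ref{apriori}. Summing over at most $\epsilon n$ steps,
$$
\E\ip{g_v}y^2\leq C\epsilon\;,\qquad\E\sum_u\ip{x_u}y^2\leq C\epsilon\;,\qquad\E|\log Z_v|\leq C\epsilon\;.
$$
So outside an event of probability $C\epsilon^{1/2}$ we have $|\ip{g_v}y|\leq\delta$, $\sum_u\ip{x_u}y^2\leq\delta/4$ and $|\log Z_v|\leq\delta$. In that case either $y\in F$ or $|\log(w_v(y)/Z_v)|\leq4\delta$, and so $|\phi(y)|\leq C\delta$. By the Cauchy--Schwarz inequality, the exceptional event contributes at most $C\epsilon^{1/4}$ to $\E\phi(y)^4$. This proves (\ref{phi}). $\qed$

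\bigskip

We can now describe the means $m_v$. They stay small throughout the process, and at early times they are close to the martingales $\Sigma g_v$.

\begin{lemma}\label{means}
At every time $t$ and for every $v$ we have $\E|m_v|^2\leq Ct\tau$. If $0<\epsilon\leq1$ and $t\leq\epsilon n$, then also
$$
\E\|S_v-\Sigma\|_3^3\leq C\epsilon^{3/16}\tau\qquad\mbox{and}\qquad\E|m_v-\Sigma g_v|^2\leq C\epsilon^{1/8}t\tau\;.
$$
\end{lemma}

\paragraph{Proof:} Let $\sigma_t$ be the maximum over $v$ of $\E|m_v|^2$ at time $t$, and let $\Lambda_t=\sum_{s<t}\sigma_s$. Note that $\sigma_0=0$. At time $t$ we have $\E|b_v|^2\leq t\Lambda_t$. So Lemma \ref{cov} with $\epsilon=1$ shows that at all times up to $t$,
\begin{equation}\label{S3}
\E\|S_v\|_3^3\leq C(\tau+n^{-2}\Lambda_t)\qquad\mbox{for all }v\;.
\end{equation}

Consider a step taken at time $s$, in which a neighbor $u$ of $v$ is placed at $x$. By (\ref{update}), the change in $m_v$ is $S_v(x-m_u)+r$, where
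$$
r=S_vm_u-\frac{\ip x{m_v}}{1+\ip x{m_v}}\,(m_v+S_vx)\;.
$$
By Lemma \ref{apriori} we have $|S_vm_u|\leq C|m_u|/n$ and $|m_v+S_vx|\leq C/\sqrt n$. The conditional expectation of $\ip x{m_v}^2$ is at most $C|m_v|^2/n$. Hence $\E|r|^2\leq C\sigma_s/n^2$, and the sum of the terms $r$ up to time $t$ has second moment at most $Ctn^{-2}\Lambda_t$.

The terms $S_v(x-m_u)$ are martingale differences, so their second moments add. For any symmetric matrix $X$ determined by the past,
\begin{equation}\label{noise}
\E\left[\,|X(x-m_u)|^2\mid\mbox{past}\,\right]\leq\tr(XS_uX)\leq\|X\|_3^2\,\|S_u\|_3\;.
\end{equation}
Taking $X=S_v$, and using H\"older's inequality and (\ref{S3}), we obtain
$$
\sigma_t\leq Ct\tau+Ctn^{-2}\Lambda_t\leq Ct\tau+\frac Cn\sum_{s<t}\sigma_s\;.
$$
Gronwall's inequality gives $\sigma_t\leq Ct\tau$, which is the first assertion.

It follows that $\Lambda_t\leq Ct^2\tau$ and $\E|b_v|^2\leq Ct^3\tau$, so Lemma \ref{cov} gives the second assertion. Finally, $m_v-\Sigma g_v$ is the sum of the terms $r$ and of the martingale differences $(S_v-\Sigma)(x-m_u)$. The first sum has second moment at most $C\epsilon^2t\tau$. By (\ref{noise}) with $X=S_v-\Sigma$, and H\"older's inequality, the second has second moment at most $C\epsilon^{1/8}t\tau$. $\qed$

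\section{The One-Sided Cut Property Gives the Exact Count}\label{secexact}

We keep the notation and assumptions of Section \ref{secprocess}. Let $A$ be the adjacency matrix of $H$, let $d_v$ be the degree of $v$, and suppose that $A'=A+\theta nI$ is positive semidefinite. The constant $0<\theta\leq1$ is chosen at the end, and no constant $C$ depends on it.

From now on the ordering $u_1,\ldots,u_n$ is uniformly random. Put $R_t=\{u_{t+1},\ldots,u_n\}$ and $c_v=d_v/n+\theta\leq2$, and let
$$
P_t=\sum_{v\in R_t}c_vm_v\;,
$$
with the $m_v$ taken at time $t$. The next lemma says that at early times there is little cancellation in this sum.

\begin{lemma}\label{gain}
There is $0<\epsilon<1$, depending only on $p$ and $q$, such that $\E|P_t|^2\geq4q^4n^2t\tau$ for all $t\leq\epsilon n$.
\end{lemma}

\paragraph{Proof:} Let $Q_t$ be the value of $\sum_{v\in V}c_v\Sigma g_v$ at time $t$, and let $\kappa_u=\sum_vA_{uv}c_v$. Fix the ordering. Then $Q_t$ is a martingale, and placing $u$ at $x$ adds $\kappa_u\Sigma(x-m_u)$ to it. If the process has not halted, the conditional second moment of $\Sigma(x-m_u)$ is
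$$
\tr(\Sigma S_u\Sigma)-|\Sigma m_u|^2\geq\tau-\tau^{2/3}\|S_u-\Sigma\|_3-\lambda^2|m_u|^2\;.
$$
By Lemmas \ref{halt} and \ref{means}, the second moment of the increment is therefore at least
$$
\kappa_u^2\tau\left(1-C\epsilon^{1/16}-C/n\right)\geq\kappa_u^2\tau/2
$$
when $\epsilon$ is small enough. The average of $\kappa_u$ over $u\in V$ is
$$
\frac1n\sum_vd_vc_v\geq\frac1{n^2}\sum_vd_v^2\geq4q^2n\;.
$$
Summing over the steps and averaging over the ordering, we get $\E|Q_t|^2\geq8q^4n^2t\tau$.

On the other hand,
$$
P_t-Q_t=\sum_{v\in V}c_v(m_v-\Sigma g_v)-\sum_{v\notin R_t}c_vm_v\;.
$$
The second sum has at most $\epsilon n$ terms. Lemma \ref{means}, applied for each fixed ordering, gives $\E|P_t-Q_t|^2\leq C\epsilon^{1/8}n^2t\tau$. For small $\epsilon$, the triangle inequality completes the proof. $\qed$

\paragraph{Proof of Proposition \ref{propexact}:}
If the process has not halted by time $t<n$, and it then places $u=u_{t+1}$ at $x$, put
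$$
Y_t=\sum_{v\in R_t}A_{uv}\log(1+\ip x{m_v})\;,
$$
with the $m_v$ taken at time $t$. Otherwise put $Y_t=0$. Let $Y=\sum_tY_t$. By Lemma \ref{apriori}, $|Y|\leq n^2$.

If the process does not halt, then $e^Y$ is the product over all $u$ of the value of $Z_u$ just before $u$ is placed. So, given the ordering, a complete run $(x_u)_{u\in V}$ which does not halt has probability
$$
e^{-Y}\prod_{u\in V}\mu(x_u)\prod_{uv\in E(H)}(1+\ip{x_u}{x_v})\;.
$$
Multiply by $e^Y$ and sum over these runs. Using $e^Y\geq1+Y$ and Lemma \ref{halt}, we get
\begin{equation}\label{TY}
T\geq\E\left[e^Y1_{\{\mathrm{no\ halt}\}}\right]\geq1+\E Y-(1+n^2)n^{-10}\tau\;.
\end{equation}

To estimate $\E Y_t$, condition on $u_1,\ldots,u_t$ and their images, and suppose that the process has not halted. Then $u_{t+1}$ is uniform in $R_t$. Since $\log(1+r)\geq r-r^2$ for $|r|\leq1/2$, the conditional expectation of $Y_t$ is at least
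$$
\frac1{n-t}\sum_{u,v\in R_t}A_{uv}\left(\ip{m_u}{m_v}-\ip{m_v}{S_um_v}\right)\;.
$$
By Lemma \ref{apriori}, the subtracted terms sum to at most $C\sum_{v\in R_t}|m_v|^2$.

For the other terms we use the spectral assumption. The row sums of $A'$ are $nc_v$, and its entries sum to at most $2n^2$. The Cauchy--Schwarz inequality for the semidefinite form $A'$, applied to a vector $z\in\mathbb{R}^V$ and the all-ones vector, gives $z^TA'z\geq\frac12(\sum_vc_vz_v)^2$. Apply this to each coordinate of the vectors $m_v$, $v\in R_t$, with $z_v=0$ outside $R_t$. We get
$$
\sum_{u,v\in R_t}A_{uv}\ip{m_u}{m_v}\geq\frac12|P_t|^2-\theta n\sum_{v\in R_t}|m_v|^2\;.
$$

We now take expectations. By Lemma \ref{means}, applied for each fixed ordering, the average of $|m_v|^2$ over $R_t$ has expectation at most $Cn\tau$. Since $|P_t|^2\leq Cn$ always, the runs which halt contribute at most $Cn^{-9}\tau$ to $\E|P_t|^2$. Therefore, for every $t<n$,
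$$
\E Y_t\geq\frac{\E|P_t|^2}{2n}-C(\theta n+1)n\tau\;.
$$
Sum over $t$, using Lemma \ref{gain} for $t\leq\epsilon n$ and dropping the nonnegative first term for larger $t$. This gives
$$
\E Y\geq\left(\frac{q^4\epsilon^2}2-C\theta-\frac Cn\right)n^3\tau\;.
$$
Choose $\theta$ so small, and then $n_0$ so large, that the right-hand side is at least $q^4\epsilon^2n^3\tau/4\geq2\tau$. Then (\ref{TY}) gives $T\geq1+\tau=t(K_3,W)/p^3$. $\qed$

\section{An Open Problem}\label{secopen}

Theorem \ref{theoapprox} holds for all locally dense hosts, while Theorem \ref{theomain} also requires the host to be almost regular. Regularity entered only at the start of Section \ref{secprocess}, where it turned the copositive matrix $W/p-1$ into the Gram matrix of a centered family of vectors. Without it, the argument of Lemma \ref{tail} still controls lower tails, but we lose the control of upper tails on which Lemma \ref{apriori} rests.

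The spectral assumption on $H$ was also used only once, in order to compare $\sum_{u,v}A_{uv}\ip{m_u}{m_v}$ with $|P_t|^2$. It is possible that neither assumption is needed.

\begin{problem}
Fix $0<p,q<1$. Does ${\cal L}_p$ imply (\ref{knrs}) for every sufficiently large graph $H$ with at least $q\,v(H)^2$ edges?
\end{problem}

By Theorem \ref{theoapprox}, the inequality does hold for such $H$ if $p$ is replaced by $p-O_{p,q}(1/v(H))$ on its right-hand side.

\end{document}
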